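\documentclass[twocolumn,prl,floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Noncollinear Magnetization Profiles of Ultrathin Films\\
Determined by a Single Photoelectron Spin-Polarization Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the spin motion of core-level photoelectrons determines
the magnetic film which they traverse. In the one-step model with an
image-potential barrier, the spin polarization for one light geometry,
on any energy interval below the first diffraction threshold, fixes
the muffin-tin potential of every layer, including the size and
direction of its exchange field. The layers may be noncollinear, and
the number of transmission channels is arbitrary. The atomic sites and
the spin-orbit term of the film are taken as known, but the source,
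the substrate potential, and the intensities are not. For a
short-range barrier, three spectra and the spin-averaged potential fix
the exchange field. If only the $n$ layer moments are unknown, $6n+1$
spin asymmetries determine them with H\"older stability for the image
barrier.
\end{abstract}

\maketitle

The spin of a hot electron precesses and is filtered in a ferromagnet.
This spin motion has been observed in transmission through
freestanding films~\cite{Oberli,Weber} and in reflection~\cite{Joly}.
Henk, Bose, Michael, and Bruno proposed to study it in supported
films, with a core level of the substrate as the electron
source~\cite{Henk}. Their calculations for Fe/Pd(001) show that the
transmitted polarization $\vec P$ responds to the thickness and the
band structure of the film. Their formula for $\vec P$ assumes one
channel, a collinear film, and a given incoming polarization. They
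suggested an extension to noncollinear structures, but left open
whether $\vec P$ determines the film.

Recent theory has developed the forward problem, through
Mueller--Jones matrices of noncollinear multilayers~\cite{Fadeev} and
response tensors for photoemission from nonmagnetic
surfaces~\cite{Schumann}. Photoemission has been inverted for the
lateral potential that confines a surface state~\cite{Mugarza}. The
closest results on depth profiles are one-dimensional and use a known
incident wave. They start from the complex reflection matrix~\cite{Xu}
or from phaseless data~\cite{Novikov}, or, in neutron reflectometry,
require a known reference layer~\cite{Majkrzak,Kasper}. We know of no
uniqueness result for a three-dimensional magnetic film probed by an
unknown internal source.

In this Letter we prove such a result for the experiment of
Ref.~\cite{Henk}, described in the one-step model~\cite{Pendry}. We use
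Rydberg units, count the energy $E=q^2$ from the vacuum level, and let
$z$ denote the depth. In normal emission all wave functions have the
periodicity of the surface cell, whose area is normalized to one in
integrals.

(i)~The light turns each core state $c$ into a source term $f_c$,
supported in $z>0$. We assume only that
$\mathcal S=\sum_c|f_c\rangle\langle f_c|$ is a bounded operator on
$L^2$, analytic in $E$ on the measured range and down to and including
$E=0$. For a fixed light polarization in the dipole approximation,
$\mathcal S$ is independent of $E$ up to an irrelevant factor.

(ii)~The photoelectron obeys $(H-E)\psi_c=f_c$, where
\begin{equation}
H=p^2+\vec A\cdot\vec p+\vec p\cdot\vec A+V,\qquad
V=v+\vec b\cdot\vec\sigma .
\end{equation}
The components of $\vec A$ are traceless Hermitian $2\times2$ matrices,
bounded and continuous together with two derivatives. They describe
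spin-orbit coupling. The potential $v$ and the exchange field $\vec b$
are bounded, complex, and independent of $E$. Inelastic scattering
enters through $\im V=(V-V^\dagger)/2i\le0$, with $\im V\le-\gamma<0$
at large depth.

(iii)~In the vacuum, $z<0$, we have $\vec A=0$ and
\begin{equation}
V=-\alpha/(a-z),\qquad a>0 .
\end{equation}
The image potential of a metal has $\alpha=1/2$. Short-range barriers,
such as a step, have $\alpha=0$.

(iv)~Let $E_1$ be the smallest nonzero $|\vec g|^2$ in the reciprocal
surface lattice. For $0<E<E_1$ only the lateral average of $\psi_c$
propagates in the vacuum, where it is outgoing. Its value at $z=0$ is a
spinor $u_c=\langle\delta|\psi_c\rangle$, and $\vec P$ is defined by
\begin{equation}
N=\sum_c u_cu_c^\dagger=\tfrac12(\tr N)(1+\vec P\cdot\vec\sigma).
\end{equation}
We take $\tr N>0$ on the measured interval $I\subset(0,E_1)$. For
Pd(001), $E_1\approx20$~eV, so $I$ may contain the band-gap structures
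found at 12--16~eV in Ref.~\cite{Henk}.

The idea is that the source is analytic at the vacuum level whereas the
escape into the vacuum is not. The nonanalytic part of the spin motion
therefore separates the film from the source.

\paragraph{Theoretical.}
Down to some depth $D$, the sample is assumed to be of one of two
types. Below $D$ it is restricted only by (ii).

A \emph{muffin-tin film} has one sphere per layer and cell,
\begin{equation}
V=v_0(z)+\sum_jV_j(|\vec r-\vec c_j|),
\end{equation}
repeated periodically. The matrix $V_j$ vanishes beyond a radius $r_j$,
and $\vec A$ vanishes outside the spheres. The depths $Z_j$ of the
centers satisfy $r_{j+1}\le Z_{j+1}-Z_j$, as do touching spheres in
fcc(001) and bcc(001). The scalar barrier $v_0$ is constant for
$z>z_{\rm b}$, where $0\le z_{\rm b}<Z_1-r_1$.

A \emph{uniform film} has $\vec A=0$ and any matrix profile $V(z)$.
This covers quantum wells, nearly-free-electron films, spirals, and
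domain walls.

The functions $v_0$, $V_j$, and $V(z)$ are piecewise analytic. That is,
they have finitely many pieces, each analytic up to its end points, and
jumps are allowed. Two samples are \emph{comparable} if they share the
surface lattice, the vacuum potential, and, above $D$, the type, the
geometry ($\vec c_j$, $r_j$, $z_{\rm b}$), and $\vec A$. A tilde marks
the second sample.

\smallskip\noindent\textbf{Theorem 1.}
\textit{Let $\alpha>0$. Suppose that two comparable samples, with
possibly different sources, have the same $\vec P(E)$ on an open
interval $I\subset(0,E_1)$. If $|\vec P|<1$ at one point of $I$ and
$\vec b\not\equiv0$ above $D$, then $\tilde V=V$ above $D$.}

\smallskip
One spectrum thus fixes the barrier shape and, in every layer, the
radial potential, the absorption, and the exchange-field vector. If the
substrate is also a muffin-tin crystal with known sites and $\vec A$,
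then $D$ may be chosen inside it, and its induced magnetization is
determined as well. The proof occupies the next three parts.

\paragraph{Exact form of the spin motion.}
We first separate the escaping beam from all others, following
$R$-matrix theory~\cite{WignerEisenbud} and its form for production
processes~\cite{Aitchison}. Define $H_0$ by the quadratic form of $H$,
but let the lateral average of $\psi$ live on $z>0$ only, with a free
boundary at $z=0$. The components $\vec g\ne0$ still extend into the
vacuum.

We claim that $H_0-E$ is invertible, from the Sobolev space $H^1$ of
such functions to its dual, for all real $E<E_1$. To see this, form
$H_1$ by removing the vacuum potential and adding $-i\gamma$ on the
finite slab where the absorption may be weaker than $\gamma$. All
remaining vacuum components have $|\vec g|^2\ge E_1>E$. Hence there are
$c,C>0$ with
\begin{align*}
\re\langle\psi|H_1-E|\psi\rangle&\ge c\|\psi\|_{H^1}^2-C\|\psi\|_{z>0}^2,\\
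-\im\langle\psi|H_1-E|\psi\rangle&\ge\gamma\|\psi\|_{z>0}^2 .
\end{align*}
By the Lax--Milgram lemma, $H_1-E$ is invertible. The potential
$H_0-H_1$ vanishes at infinity and is a compact perturbation, so it
suffices to exclude null vectors of $H_0-E$. For a null vector, the
imaginary part of the form shows that $\psi=0$ at large depth.
Solutions of $|\nabla^2\psi|\le C(|\psi|+|\nabla\psi|)$ that vanish on
an open part of a connected domain vanish throughout~\cite{Aronszajn}.
Thus $\psi=0$ for $z>0$. The vacuum components then have zero value and
slope at $z=0$ and vanish too.

Consequently $G_0=(H_0-E)^{-1}$ is analytic for $E<E_1$. The $2\times2$
matrices
\begin{equation}
K=\langle\delta|G_0|\delta\rangle=K_0+\vec K\cdot\vec\sigma,\quad
S=\langle\delta|G_0\mathcal SG_0^\dagger|\delta\rangle,
\end{equation}
and $K^\dagger$ are real-analytic in $E$, and all three extend
holomorphically to a disk around $E=0$.

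The escaping beam imposes the boundary condition
$-\partial_z\psi=\mu\psi$ on the lateral average at $z=0$. Here $\mu$
is the outward logarithmic derivative of the outgoing vacuum wave.
Integration by parts gives $(H_0-E)\psi_c=f_c+\mu|\delta\rangle u_c$,
so that $(1-\mu K)u_c=\langle\delta|G_0|f_c\rangle$. Absorption implies
$\im K\ge0$, and outgoing flux implies $\im\mu>0$. Therefore
$\im(\mu^{-1}-K)<0$, the matrix $1-\mu K$ is invertible, and
\begin{equation}
\label{eq:N}
N=(1-\mu K)^{-1}\,S\,(1-\bar\mu K^\dagger)^{-1}.
\end{equation}
This holds for any number of channels and any magnetic configuration.

The first factor is proportional to $1+\vec w\cdot\vec\sigma$, with
$\vec w=\mu\vec K/(1-\mu K_0)$. To first order in $\vec w$ it changes
the polarization $\vec P_S$ of $S$ by
\[
-2\im\vec w\times\vec P_S
+2\bigl[\re\vec w-(\re\vec w\cdot\vec P_S)\vec P_S\bigr].
\]
These are a precession and a relaxation whose axes do not depend on the
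source.

The same elimination applies at $E=-\kappa^2$ for large $\kappa$, with
the decaying vacuum wave. For
$\mathcal G=\langle\delta|(H-E)^{-1}|\delta\rangle$ it gives
$(1-\mu K)\mathcal G=K$. Hence $(1-\mu K)(1+\mu\mathcal G)=1$ and
\begin{equation}
\label{eq:G}
\mathcal G=(1-\mu K)^{-1}K .
\end{equation}

\paragraph{Effect of the image potential.}
For $\alpha>0$, the numbers $\mu$ and $\bar\mu$ in Eq.~(\ref{eq:N})
behave as independent variables.

\smallskip\noindent\textbf{Lemma 1.}
\textit{Let $\alpha>0$, and let $Q(E;x,y)$ be a polynomial in $x$ and
$y$ with coefficients holomorphic at $E=0$. If $Q(E;\mu,\bar\mu)=0$ for
all small $E>0$, then $Q\equiv0$.}

\smallskip\noindent\textit{Proof.}
Put $\rho=a-z$ and $\nu=i\alpha/2q$. The outgoing wave is the Whittaker
function $W_{\nu,1/2}(-2iq\rho)$. Its expansion at
$\rho=0$~\cite{DLMF} shows that it is proportional to $y_1+hy_2$, with
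\begin{equation}
h=iq-\alpha\bigl[\ln(-iq)+(\Gamma'/\Gamma)(1-\nu)\bigr].
\end{equation}
Here $y_1=1-\alpha\rho\ln\rho+c_0\rho+\dots$ and $y_2=\rho+\dots$ are
Frobenius solutions, and $c_0$ is a real constant. They are entire in
$E$, real for real $E$, and have Wronskian one. This decomposition is
standard in effective-range and quantum-defect
theory~\cite{Bethe,Seaton}. From
$\im(\Gamma'/\Gamma)(1+it)=\frac\pi2\coth\pi t-\frac1{2t}$ we get
\begin{equation}
\label{eq:h}
\bar h=h-\frac{2\pi i\alpha}{1-\xi},\qquad\xi=e^{-\pi\alpha/q}.
\end{equation}

We have $\mu=(y_1'+hy_2')/(y_1+hy_2)$ at $\rho=a$, and $\bar\mu$ is the
same function of $\bar h$. Together with Eq.~(\ref{eq:h}), this is an
invertible rational change of variables from $(\mu,\bar\mu)$ to
$(h,\xi)$, with coefficients holomorphic at $E=0$. After clearing
denominators, a nonzero $Q$ would give a relation
\[
\sum_{k,l}Q_{kl}(q^2)\,h^k\xi^l=0\qquad\text{for small }q>0,
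\]
with finitely many holomorphic $Q_{kl}$, not all zero.

Continue this relation around $q=0$, on a small circle that avoids the
poles $q=i\alpha/2m$, $m=1,2,\dots$, of $h$. Each turn replaces $h$ by
$h-2\pi i\alpha$ and leaves $\xi$ and $Q_{kl}$ unchanged. The
polynomial in $h$ thus has infinitely many roots, so
$\sum_lQ_{kl}\xi^l=0$ for every $k$. As $q\to0^+$, $\xi$ vanishes
faster than any power of $q$. The nonzero $Q_{kl}$ of lowest $l$ would
have to do the same, which is impossible for a holomorphic function.
\hfill$\square$

\smallskip\noindent\textbf{Lemma 2.}
\textit{Let $\alpha>0$. Suppose that two comparable samples have the
same $\vec P$ on $I$, that $|\vec P|<1$ at one point of $I$, and that
$\vec K\not\equiv0$. Then $\tilde K=K$ for all $E<E_1$.}

\smallskip\noindent\textit{Proof.}
Equal polarizations mean
\begin{equation}
\label{eq:equal}
N\tr\tilde N=\tilde N\tr N,
\end{equation}
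and analyticity extends this from $I$ to $(0,E_1)$. Insert
Eq.~(\ref{eq:N}) and clear the determinants. By Lemma~1, the identity
remains true near $E=0$ when $(\mu,\bar\mu)$ is replaced by independent
small numbers $(x,y)$.

None of $\det S$, $\tr\tilde S$, and $\vec K$ vanishes identically, so
all are nonzero for small $E>0$. Setting $x=y=0$ shows that $\tilde S$
is a nonzero multiple of the invertible matrix $S$. Setting only $y=0$
then gives
\[
1-x\tilde K=\lambda(x)(1-xK),
\]
with a continuous scalar $\lambda$ and $\lambda(0)=1$. For $x\neq0$ the
traceless part of $\tilde K$ equals $\lambda(x)\vec K\cdot\vec\sigma$.
Hence $\lambda$ is constant and $\tilde K=K$. Analyticity extends this
to all $E<E_1$. \hfill$\square$

\paragraph{Depth resolution.}
We now show that $\mathcal G$ detects the topmost difference between
two films. The use of large negative energies follows local
Borg--Marchenko theory in one dimension~\cite{Simon}. The use of
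piecewise analyticity follows Kohn and Vogelius~\cite{KV}.

Let $\Delta=\tilde V-V$, and suppose that its support begins at a depth
$z_*<D$. In a thin slab $z_*<z<z_*+\epsilon$,
\begin{equation}
\label{eq:top}
\Delta=s(\vec r)\,[X+O(z-z_*)],
\end{equation}
where $X\neq0$ is a constant matrix and $s\ge0$ has support reaching
$z_*$. There are two cases.

For uniform films, or if $\tilde v_0\ne v_0$, Eq.~(\ref{eq:top}) is the
Taylor expansion, with $s=(z-z_*)^k$. The slab contains no spheres, and
$\vec A=0$ in and above it.

Otherwise, let $j$ be the first layer with $\tilde V_j\ne V_j$, and let
$r_*>0$ be the outer radius of the support of their difference. Then
$z_*=Z_j-r_*<Z_j$, while all deeper spheres lie in $z\ge Z_j$. Taylor
expansion at $r_*$ gives $s=(r_*-|\vec r-\vec c_j|)^k$ inside this
radius and $s=0$ outside. The remainder has the stated form because
$r_*-|\vec r-\vec c_j|\le z-z_*$.

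\smallskip\noindent\textbf{Lemma 3.}
\textit{For comparable samples, with or without absorption, and for
$E=-\kappa^2\to-\infty$,}
\begin{equation}
\label{eq:asym}
\mathcal G-\tilde{\mathcal G}
=\frac{J(\kappa)}{4\kappa^2}\bigl[U_*^\dagger XU_*+o(1)\bigr].
\end{equation}
\textit{Here $U_*$ is a constant unitary matrix, and $J>0$ is the
integral of $se^{-2\kappa z}$ over the slab.}

\smallskip\noindent\textit{Proof.}
For every $\eta>0$ we have $J\ge c_\eta e^{-2\kappa(z_*+\eta)}$ with
$c_\eta>0$. Errors $O(e^{-2\kappa z'})$ with $z'>z_*$ are therefore
negligible. Write $\Psi=(H+\kappa^2)^{-1}|\delta\rangle$.

First we remove the spin-orbit term of the substrate. Choose $D'<D$ and
$0<\tau<1$ with $\tau D'>z_*$, and put $\phi=\tau\kappa\min(|z|,D')$.
Conjugation with $e^\phi$ replaces $\vec p$ by
$\vec p+i\nabla\phi$~\cite{CT}, so that
\begin{multline*}
\re\langle\psi|e^\phi(H+\kappa^2)e^{-\phi}|\psi\rangle\\
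\ge\tfrac12\|\nabla\psi\|^2+[(1-\tau^2)\kappa^2-C]\,\|\psi\|^2 .
\end{multline*}
The functional $\langle\delta|$ is bounded on $H^1$, and $\phi(0)=0$.
Hence $e^\phi\Psi$ is bounded in $H^1$, uniformly for large $\kappa$,
and the $H^1$ norm of $\Psi$ on $z>D'$ is $O(e^{-\tau\kappa D'})$. Now
multiply $\vec A$ by a smooth function of $z$ that equals one for
$z\le D'$ and zero for $z\ge D$. The same bound holds for the new
operator and for the adjoints. By the resolvent identity, $\mathcal G$
changes by $O(e^{-2\tau\kappa D'})$. We may thus assume that both
samples have the same $\vec A$, supported in $0\le z\le D$.

Next we find $\Psi$ pointwise. Define the unitary matrix $U(\vec r)$ by
$\partial_zU=-iA_zU$, with $U=1$ for $z\le0$. The transformed field
$\vec A'=U^\dagger\vec AU-iU^\dagger\nabla U$ has no $z$ component.
Therefore
\[
U^\dagger HU=p^2+2\vec p_\parallel\cdot\vec A'+V',
\]
with bounded $\vec A'$ and $V'$. The function $\Phi=U^\dagger\Psi$
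obeys
\begin{equation}
\label{eq:LS}
\Phi=\frac{e^{-\kappa|z|}}{2\kappa}
-g*\bigl[(2\vec p_\parallel\cdot\vec A'+V')\Phi\bigr],
\end{equation}
where $g=e^{-\kappa r}/4\pi r$ and the convolution is over
$\mathbb R^3$. The integral of $g$ over a plane of constant $z$ is
$e^{-\kappa|z|}/2\kappa$. That of $|\nabla_\parallel g|$ is
\[
\frac12\int_0^\infty e^{-\kappa|z|\cosh t}\,dt
\le\sqrt{\frac{\pi}{8\kappa|z|}}\;e^{-\kappa|z|}.
\]
In the norm $\sup e^{(\kappa-1)|z|}|\Phi|$, convolution with $g$ and
with $\nabla_\parallel g$ is thus bounded by $1/\kappa$ and by
$\pi/\sqrt{2\kappa}$, respectively. The Born series of
Eq.~(\ref{eq:LS}) converges to the unique $H^1$ solution, and
\begin{equation}
\label{eq:Psi}
2\kappa\Psi=Ue^{-\kappa|z|}\bigl[1+O(\kappa^{-1/2}e^{|z|})\bigr].
\end{equation}
The same formula, with the same $U$, holds for
$\Psi_{\rm L}=(\tilde H^\dagger+\kappa^2)^{-1}|\delta\rangle$.

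Finally, insert Eqs.~(\ref{eq:top}) and (\ref{eq:Psi}) into
$\mathcal G-\tilde{\mathcal G}=\int\Psi_{\rm L}^\dagger\Delta\Psi$. The
region below the slab is negligible. Within the slab, the probability
measure $se^{-2\kappa z}/J$ concentrates at $z=z_*$. In the first case
$U=1$ there. In the second case the measure concentrates at a single
point, the top of the sphere, and $U_*$ is the value of $U$ at that
point. \hfill$\square$

\smallskip\noindent\textit{Proof of Theorem 1.}
Compare the first sample with the one obtained from it by setting
$\vec b=0$. The latter satisfies $\sigma_yH^T\sigma_y=H$, since both
$\vec p$ and $\vec A$ change sign under this operation. Its
$\mathcal G$ obeys $\sigma_y\mathcal G^T\sigma_y=\mathcal G$ and is
therefore scalar. For this pair $X$ is traceless. By Lemma~3,
$\mathcal G$ of the magnetic sample is not scalar for large $\kappa$,
and Eq.~(\ref{eq:G}) gives $\vec K\not\equiv0$.

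Lemma~2 now applies to the two given samples. It yields $\tilde K=K$,
and hence $\tilde{\mathcal G}=\mathcal G$ for large $\kappa$. Any
difference of the potentials above $D$ would contradict
Eq.~(\ref{eq:asym}). \hfill$\square$

\paragraph{Short-range barriers.}
For $\alpha=0$ one has $\mu=iq=-\bar\mu$, and Lemma~1 fails. There
remains a square-root threshold singularity~\cite{Wigner}, which has
long been known to carry information on scattering
amplitudes~\cite{Baz}. We combine it with the possibility, used in
Ref.~\cite{Henk}, of changing the source through the azimuth of the
light.

We assume that $V$ begins, above $D$, with a laterally uniform barrier
whose leading Taylor coefficient $X_0$ has $\tr X_0\ne0$. Any step to a
nonzero inner potential qualifies.

\smallskip\noindent\textbf{Theorem 2.}
\textit{Let $\alpha=0$, and let two comparable samples with such a
barrier have the same $v$ above $D$. Excite each with three sources,
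which may differ between the samples. Suppose that the spectra
$\vec P_1,\vec P_2,\vec P_3$ of the two samples agree on $I$. If, at
one energy in $I$, these are three points of the open unit ball that do
not lie on a line, then the exchange fields agree above $D$.}

\smallskip\noindent\textit{Proof.}
With $\kappa=-iq$, the specular reflection matrix is
\[
R=2\kappa\mathcal G-1=-(1-iqK)^{-1}(1+iqK).
\]
Equation~(\ref{eq:N}) continues meromorphically through $q=0$. Since
$K$, $K^\dagger$, and $S_i$ are even in $q$,
\begin{equation}
\label{eq:mirror}
N_i(q)=R\,M_i\,R^\dagger,\qquad M_i=N_i(-q).
\end{equation}
On a subinterval of $I$, the matrices $R$ and $\tilde R$ are invertible
and the $N_i$ are positive definite and linearly independent. The same
then holds for the $M_i$.

Equation~(\ref{eq:equal}) continues from $q$ to $-q$, so
$\tilde M_i\propto M_i$. Let $Y$ be a multiple of $R^{-1}\tilde R$ with
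$|\det Y|=1$. Equation~(\ref{eq:mirror}) gives
$YM_iY^\dagger=\lambda_iM_i$ with $\lambda_i>0$, and determinants give
$\lambda_i=1$. Thus $M_1^{-1/2}YM_1^{1/2}$ is unitary and commutes with
$M_1^{-1/2}M_iM_1^{-1/2}$ for $i=2,3$. These two Hermitian matrices
have linearly independent traceless parts, so $Y$ is scalar. It follows
that
\begin{equation}
(R-\tilde R)\tr R=R\,\tr(R-\tilde R).
\end{equation}

Continue this identity through $q=0$ to large real $\kappa$. Comparison
with free space in Lemma~3, with $D$ placed just below the top of the
barrier, shows that $R$ is a nonzero multiple of $X_0+o(1)$. If the
exchange fields differed above $D$, then $R-\tilde R$ would be a
nonzero multiple of $U_*^\dagger XU_*+o(1)$, with $X\neq0$ and
$\tr X=0$. In the limit, $U_*^\dagger XU_*\tr X_0=0$, a contradiction.
\hfill$\square$

\paragraph{Finite and noisy data.}
Let $\alpha>0$. Consider comparable samples with a fixed $\vec A$, for
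which $V$ and $\mathcal S(E)$ are jointly real-analytic, in norm, in
$E$ and in parameters $\theta$ from an open set
$\Theta\subset\mathbb R^L$. Assume that each sample has $|\vec P|<1$
somewhere in $I$. One measurement gives the spin asymmetry
$\beta=\vec n\cdot\vec P(E)$ at one energy along one unit vector
$\vec n$.

\smallskip\noindent\textbf{Corollary.}
\textit{For almost every choice of $2L+1$ pairs $(E_l,\vec n_l)$, the
asymmetries $\beta_l$ determine $\vec b$ above $D$, for all
$\theta\in\Theta$. On each compact subset of $\Theta$ there are
$C,\omega>0$ such that}
\begin{equation}
\label{eq:holder}
\|\vec b_\theta-\vec b_{\theta'}\|_{L^2(z<D)}
\le C\max_l|\beta_l(\theta)-\beta_l(\theta')|^{\omega}.
\end{equation}

\noindent\textit{Proof.}
We use Sontag's dimension count~\cite{Sontag}. By Eq.~(\ref{eq:N}),
$\beta$ is analytic in $(\theta,E,\vec n)$. The pairs
$(\theta,\theta')$ with different exchange fields above $D$ form an
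open subset of $\mathbb R^{2L}$. For each such pair, Theorem~1 shows
that $\beta(\theta)-\beta(\theta')$ is a nonzero analytic function on
the connected three-dimensional manifold of pairs $(E,\vec n)$. Its
zero set has dimension at most two. Thus the pairs $(\theta,\theta')$,
together with $m$ measurements that all fail to separate them, form an
analytic set of dimension at most $2L+2m$. For $m=2L+1$ this is less
than $3m$, so the failing choices have measure zero.

For any other choice, $F=\sum_l|\beta_l(\theta)-\beta_l(\theta')|^2$
vanishes only where the square $F_1$ of the left side of
Eq.~(\ref{eq:holder}) does. For nonnegative real-analytic functions
with this property, the {\L}ojasiewicz inequality~\cite{BM} gives
$F_1\le CF^{\omega}$ on compact sets. \hfill$\square$

\smallskip
For example, suppose that the source and the radial shapes are known
and that the $n$ layer-moment vectors are the unknowns. Then $L=3n$,
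and $6n+1$ asymmetries suffice. Fewer than $3n$ never do, since no open
subset of $\mathbb R^{3n}$ maps continuously and injectively into a
space of lower dimension.

Continuity survives for an unknown source that is independent of $E$.
Let $\theta$ range over a compact set, with $\|\mathcal S\|\le1$ and
$N\ge c>0$ on $I$. Then $\vec b$ above $D$ is a uniformly continuous
function of the spectrum. Otherwise there would be two sequences whose
spectra approach each other while their exchange fields stay apart.
Along subsequences, $\theta$ converges and $\mathcal S$ converges
weakly, so $N$ converges at each energy. The two limits contradict
Theorem~1.

Some such restriction on the source is necessary for stability. The map
$B=\langle\delta|G_0$ sends $L^2(z>0)$ onto $\mathbb C^2$. Indeed, if
$G_0^\dagger|\delta\rangle\chi$ vanishes for $z>0$, laterally uniform
test functions give $\chi=0$. Hence
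$\mathcal S=B^\dagger(BB^\dagger)^{-1}S(BB^\dagger)^{-1}B$ produces any
prescribed analytic $S\ge0$. By polynomial approximation, every film
can then imitate a given spectrum on a closed interval to any finite
accuracy.

\paragraph{Conclusions.}
Within the one-step model, the experiment proposed in Ref.~\cite{Henk}
determines the magnetic structure of a film layer by layer, whether or
not it is collinear. For an image barrier it determines the
spin-averaged potential as well, from one polarization spectrum at one
film thickness. No intensities, reference layer, or calibration of the
incoming polarization are required.

The results assume a bounded, energy-independent optical potential, an
exactly known vacuum tail, known sites and spin-orbit coupling in the
film, and one atom per layer and cell. Theorems~1 and 2 concern exact
data. We have not estimated the constants in Eq.~(\ref{eq:holder}), and
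we expect them to deteriorate with depth. How many layers can be
resolved at a given counting rate remains to be established.

\end{document}
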